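\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}[1]{\langle #1 \rangle}
\newcommand{\lf}{\langle\,\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Itsy bitsy rigidity:\\ the linear relations a contact invariant can satisfy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the linear relations which a contact invariant can satisfy on solid tori with longitudinal sutures. We assume only that it has gluing maps, vanishes on overtwisted structures, and is not trivial. In characteristic zero there is either no relation at all, or precisely the bypass relation of sutured Floer homology. In characteristic $p$ the other candidates are Jones--Wenzl relations, and the growth rate of the invariant is a Jones index. In every characteristic, a single relation forces the invariant to vanish on a tight contact handlebody.
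\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The bypass relation or nothing}

Let $T_n$ be the solid torus with $2n$ longitudinal sutures. Its tight contact structures correspond to the ways of joining $2n$ points on a circle by disjoint chords. Their number is the Catalan number $C_n$, which grows like $4^n$. Sutured Floer homology places their contact elements in a space of dimension only $2^{n-1}$. The compression comes from one three-term identity, the \emph{bypass relation}, and it is what allows Mathews \cite{Itsy} to read contact elements as strings of bits.

The same theory vanishes on many tight contact structures \cite{GHV, Massot}. It is natural to ask whether some other invariant might compress differently, and lose less. In this paper we determine what compressions are possible.

By a \emph{linear contact invariant} $Z$ we mean an assignment of vector spaces to sutured $3$-manifolds, vectors to contact structures, and linear maps to gluings, in which overtwisted structures go to zero. Vectors and maps need only be defined up to scalars. The precise version is definition \ref{def:invariant}. It involves no exact triangles, no K\"unneth formula, and no assumption on dimensions. Write $Z_n$ for the span of the contact elements of $T_n$.

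\begin{thm}
\label{thm:zero}
For a linear contact invariant over a field of characteristic zero, exactly one of the following holds.
\begin{enumerate}
\item For every $n$, the $C_n$ contact elements of $T_n$ are linearly independent.
\item The bypass relation holds, every linear relation among these contact elements follows from it, and $\dim Z_n = 2^{n-1}$ for every $n$.
\end{enumerate}
Over $\C$, the spaces $Z_n$, with their contact elements and $S^1$-invariant gluing maps, are isomorphic to those of the first, second or third tensor power of sutured instanton homology.
\end{thm}

Here the gluing maps in question are the cups and caps of section \ref{sec:words}. Over an arbitrary field the answer is as follows.

\begin{thm}
\label{thm:any}
A linear contact invariant has an \emph{anomaly} $t = \pm 1$ and a \emph{level} $\ell \in \{2, 3, \ldots, \infty\}$, which together determine the spaces $Z_n$, with their contact elements, cups and caps. The dimension of $Z_n$ is the number of Dyck paths of length $2n$ and height at most $2\ell - 2$, so that
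\[
\lim_{n \to \infty} (\dim Z_n)^{1/n} = 4 \cos^2 \frac{\pi}{2\ell}.
\]
If $\ell$ is finite, then $(t,\ell) = (-1,2)$ in characteristic zero, while in characteristic $p$ the pair $(t,\ell)$ has the form $(1,p^r)$ or $(-1,2p^r)$.
\end{thm}

The growth rates belong to Jones' series of subfactor indices \cite{Jones}, and Floer homology has the smallest one available. We do not know whether a finite level $\ell > 2$ is attained by an invariant of all sutured $3$-manifolds. Each listed level is attained by a theory of discs, as we explain below.

Whichever relation holds, it costs us tightness.

\begin{thm}
\label{thm:tight}
Over any field, suppose the contact elements of some $T_n$ are linearly dependent. Then the invariant vanishes on a tight contact structure on a handlebody.
\end{thm}

Thus several features of Floer theories follow from a single dimension count.

\begin{cor}
\label{cor:small}
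Let $Z$ be a linear contact invariant in characteristic zero, with $\dim Z(T_n) < C_n$ for at least one $n$. Then $Z$ satisfies the bypass relation. It vanishes on every contact structure with positive Giroux torsion, and on some tight handlebody. Its gluing maps cannot be rescaled so as to be strictly functorial.
\end{cor}

\subsection{Cup and cap mechanics}

Most of the argument takes place on a disc. We can add a small chord to a chord diagram, by a \emph{cup}, or join two adjacent endpoints, by a \emph{cap}. The regions of the disc alternate in sign, so there are two kinds of cup. Distant cups commute up to a scalar. We show that all these scalars can be removed except one, the anomaly $t$, which is left over when cups of opposite kinds pass each other.

To see how $t$ interacts with relations, write chord diagrams as bracket words. With the normalisations of section \ref{sec:anomaly}, the bypass relation says that
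\[
\ch{\ch{\lf}} \; - \; \lf\ch{\lf} \; - \; \ch{\lf}\lf
\]
vanishes. Of the five caps, four take this expression to zero. The middle cap takes it to $-(1+t^{-1}) \, \lf\lf$. So the bypass relation can only hold if $1+t = 0$.

In general, a first relation must be killed by every cap. This forces a whole row of Gaussian binomial coefficients to vanish.

\begin{defn}
A pair $(t,\ell)$, with $t$ a nonzero scalar and $\ell \in \{2,3,\ldots,\infty\}$, is \emph{admissible} if $\ell = \infty$, or if $\binom{\ell}{i}_t = 0$ for all $0 < i < \ell$.
\end{defn}

We call the algebraic structure formed by chord diagrams, cups and caps a \emph{disc theory} (definition \ref{def:disc}).

\begin{thm}
\label{thm:disc}
Over any field, isomorphism classes of disc theories correspond bijectively to admissible pairs $(t,\ell)$. In the theory $(t,\ell)$, the chord diagrams of height at most $2\ell-2$ form a basis.
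\end{thm}

So over $\C$ there is a higher bypass relation for every root of unity $t \neq 1$. The third dimension then removes nearly all of them: a solid torus can be turned over, and this gives $t = t^{-1}$.

\subsection{Sutured TQFT and Temperley--Lieb algebras}

Gluing maps were introduced by Honda--Kazez--Mati\'{c} \cite{HKM08}. They found the bypass relation in sutured Floer homology, and showed that its sign ambiguity over $\Z$ cannot be removed. Mathews axiomatised the resulting theory of surfaces in \cite{SuturedTQFT, Itsy}, and Fink gave an exterior algebra model \cite{Fink}. The closest precedent for theorem \ref{thm:zero} is \cite[section 8.4]{Itsy}, where the bypass relation is derived over $\Z_2$ from a symmetry of the hexagon. There the dimension $2^{n-1}$ is part of the axioms. Here it is a conclusion.

Mathews also observed a resemblance between the bypass relation and the vanishing of Jones--Wenzl projectors, and left it as a question \cite[section 8.5]{Itsy}. Section \ref{sec:spin} makes it precise.

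When $t=1$, a disc theory is a quotient of the Temperley--Lieb category with loop value zero, and theorem \ref{thm:disc} amounts to the known classification of its tensor ideals \cite{GW, Coulembier, STWZ}. Product formulas for the relevant projectors are also known; see \cite{MS}. A twisted commutation rule, independent of the signs of regions, appears in the odd Temperley--Lieb category of \cite{BE}. The contributions of this paper are the reduction of all scalar ambiguities to the parameter $t$, the classification for every $t$, and the consequences in dimension three. Outside characteristic $2$, the Floer theories have $t \neq 1$, so the classical case does not reach them.

Theorem \ref{thm:tight} uses Honda's gluing theorem \cite{HonGluing}. The argument for Giroux torsion adapts the proof in \cite{HKM08} of the theorem of \cite{GHV}.

\subsection{Structure of this paper}

Section \ref{sec:defs} sets up linear contact invariants and disc theories. Section \ref{sec:anomaly} isolates the anomaly. In section \ref{sec:rainbows} we find all possible relations, and in section \ref{sec:building} we construct a disc theory for each. Contact structures return in section \ref{sec:three}, where the main theorems are proved.

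\section{Contact invariants and discs}
\label{sec:defs}

\subsection{Definitions}

We work over a field $k$, and write $x \doteq y$ if $x$ is a nonzero scalar multiple of $y$. Sutured manifolds are balanced. Contact structures are positive and co-oriented, with convex boundary divided by the sutures.

A \emph{contact inclusion} $\zeta \colon (M,\gamma) \To (M',\gamma')$ is an orientation-preserving embedding of $M$ in the interior of $M'$, together with a contact structure on the complement. We consider contact inclusions up to isotopy. They can be composed, and an invariant collar serves as the identity. In particular a diffeomorphism of sutured manifolds gives an invertible contact inclusion.

\begin{defn}
\label{def:invariant}
A \emph{linear contact invariant} consists of a vector space $Z(M,\gamma)$ for each sutured manifold, a vector $c(\xi) \in Z(M,\gamma)$ for each isotopy class of contact structures, and a linear map $\Phi_\zeta$ for each contact inclusion, such that:
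\begin{enumerate}
\item $\Phi_{\mathrm{id}} \doteq 1$ and $\Phi_{\zeta' \circ \zeta} \doteq \Phi_{\zeta'} \Phi_\zeta$;
\item $\Phi_\zeta \, c(\xi) \doteq c(\xi \cup \zeta)$;
\item $c(\xi) = 0$ if $\xi$ is overtwisted;
\item $c(\xi) \neq 0$ for the standard neighbourhood of a Legendrian knot.
\end{enumerate}
\end{defn}

The span of the contact elements in sutured Floer homology over $\Z_2$ is an example \cite{HKM08}; see \cite[section 8.2]{Itsy} for inclusions with isolated components. Another is sutured instanton homology over $\C$, with the contact elements of Baldwin--Sivek \cite{BS} and the gluing maps of Li \cite{LiGluing}. A tensor product of examples is an example. There is also a tautological example, in which the tight contact structures form a basis of $Z(M,\gamma)$.

\subsection{Words, cups and caps}
\label{sec:words}

Number $2n$ points on the boundary of a disc $1, \ldots, 2n$, where $n \geq 1$. For $0 \leq p \leq 2n$, \emph{gap} $p$ lies after point $p$ and before point $p+1$. Gaps $0$ and $2n$ are the two halves of one boundary arc, separated by a base point. Even gaps lie in positive regions, and odd gaps in negative regions.

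A chord diagram is a balanced word with $n$ pairs of brackets, which we call a \emph{word of size $n$}. The \emph{depth} of a chord is the number of chords enclosing it. A chord is \emph{even} or \emph{odd} according to its depth. A chord $\lf$ with adjacent endpoints is a \emph{leaf}. The \emph{rainbow} $R_n$ consists of $n$ nested chords, and $R_0$ is the empty word.

Reading opening and closing brackets as steps up and down turns a word into a Dyck path. The \emph{height} of a word is the maximum height of this path. One word is \emph{higher} than another of the same size if the two differ and its path is nowhere below the other. The highest word of size $n$ is $R_n$.

The \emph{cup} $u_p$ inserts a leaf in gap $p$. It takes size $n$ to size $n+1$, for $0 \leq p \leq 2n$. The \emph{cap} $d_g$ joins points $g$ and $g+1$ outside the disc. It takes size $n+1$ to size $n$, for $1 \leq g \leq 2n+1$. Cups and caps are even or odd according to their subscripts.

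\subsection{Disc theories}

\begin{defn}
\label{def:disc}
A \emph{disc theory} consists of vector spaces $Z_n$ for $n \geq 1$, spanned by vectors $c(D)$ indexed by the words of size $n$, and of linear maps $u_p$ and $d_g$ between them. We require that $Z_1 \neq 0$, that $u_p c(D) \doteq c(u_p D)$, and that $d_g c(D) \doteq c(d_g D)$, where a diagram with a closed loop is read as $0$. We also require the following, whenever both sides are defined:
\begin{align}
& d_p u_p \doteq 1, \qquad d_{p+2} u_p \doteq 1, \label{eq:zigzag} \\
& u_p u_q \doteq u_{q+2} u_p \quad (p \leq q), \qquad d_g d_{h+2} \doteq d_h d_g \quad (g \leq h), \label{eq:uu} \\
& d_g u_{q+2} \doteq u_q d_g \quad (q \geq g-1), \qquad d_{g+2} u_p \doteq u_p d_g \quad (p \leq g-1). \label{eq:du}
\end{align}
An \emph{isomorphism} is a sequence of linear isomorphisms respecting the $c(D)$, $u_p$ and $d_g$ up to nonzero scalars.
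\end{defn}

The first line straightens a zigzag, and the others exchange distant operations. By \eqref{eq:zigzag}, cups are injective and caps are surjective. In particular every $c(D)$ is nonzero.

A dividing set on a surface $\Sigma$ determines an $S^1$-invariant contact structure on $\Sigma \times S^1$, up to isotopy, and a contractible closed dividing curve on a disc makes it overtwisted. By Giroux \cite{Giroux} and Honda \cite{HonII}, the resulting map $D \mapsto \xi_D$ is a bijection from words of size $n$ to isotopy classes of tight contact structures on $T_n$.

The structure $\xi_{\lf}$ is the standard neighbourhood of a Legendrian knot. A cup or cap is a dividing set on an annulus, so its product with $S^1$ is a contact inclusion. The two sides of each relation above are isotopic dividing sets. Hence:

\begin{lem}
The vectors $c(D) = c(\xi_D)$ of a linear contact invariant span a disc theory. \qed
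\end{lem}

\section{The anomaly}
\label{sec:anomaly}

Throughout sections \ref{sec:anomaly} and \ref{sec:rainbows} we fix a disc theory.

\subsection{Removing the scalars}

For a nonzero scalar $t$, set
\[
a(p,q) = \begin{cases} t & \text{if $p$ is odd and $q$ is even,} \\ 1 & \text{otherwise.} \end{cases}
\]

\begin{prop}
\label{prop:normal}
There is a unique $t \in k^\times$ for which the cups and caps can be rescaled so that $d_p u_p = 1 = d_{p+2} u_p$ and, in the ranges of definition \ref{def:disc},
\begin{equation}
\label{eq:normal}
u_p u_q = a(p,q) \, u_{q+2} u_p, \qquad
d_g u_{q+2} = a(g,q)^{-1} u_q d_g, \qquad
d_{g+2} u_p = a(p,g) \, u_p d_g.
\end{equation}
\end{prop}

We call $t$ the \emph{anomaly}.

\begin{proof}
The operators between $Z_n$ and $Z_{n+1}$ form two chains,
\[
u_0, d_2, u_2, \ldots, d_{2n}, u_{2n} \qquad \text{and} \qquad d_1, u_1, d_3, \ldots, u_{2n-1}, d_{2n+1},
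\]
and the zigzag relations involve exactly the neighbouring pairs. Rescaling along each chain makes all of these relations equalities. The remaining freedom is one scalar per chain, which multiplies its cups and divides its caps.

Define $a_n(p,q)$, for $0 \leq p \leq q \leq 2n$, by $u_p u_q = a_n(p,q) u_{q+2} u_p$ on $Z_n$. We can find the scalars in \eqref{eq:du} by composing on the right with a cup which cancels $d_g$. This gives, on $Z_{n+1}$,
\begin{align}
d_g u_{q+2} &= a_n(p,q)^{-1} u_q d_g && \text{if } g \in \{p, p+2\}, \; q \geq g-1, \label{eq:right} \\
d_{g+2} u_p &= a_n(p,q) \, u_p d_g && \text{if } g \in \{q, q+2\}, \; p \leq g-1. \label{eq:left}
\end{align}
For instance, $d_g u_{q+2} u_p = a_n(p,q)^{-1} d_g u_p u_q = a_n(p,q)^{-1} u_q$, whereas $u_q d_g u_p = u_q$.

One cap cancels two different cups, so each scalar has been computed twice. From \eqref{eq:right} we get $a_n(p,q) = a_n(p+2,q)$ when $p+2 \leq q$. From \eqref{eq:left} we get $a_n(p,q) = a_n(p,q+2)$ when $q+2 \leq 2n$. Hence $a_n(p,q)$ depends only on $n$ and the parities of $p$ and $q$.

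Applying $d_{p+2}$ to $u_p u_p = a_n(p,p) u_{p+2} u_p$ gives $a_n(p,p) = 1$. So only $a_n(0,1)$ and $a_n(1,2)$ remain. Rescaling a chain multiplies these two by mutually inverse factors, so that
\begin{equation}
\label{eq:t}
t_n = a_n(0,1) \, a_n(1,2)
\end{equation}
is independent of all choices. Rescaling the odd chain out of $Z_{n+1}$, for $n = 1, 2, \ldots$ in turn, we arrange that $a_n(0,1) = 1$ and so $a_n(1,2) = t_n$.

Now reverse the order of three cups on $Z_n$ in two ways:
\begin{align*}
u_0 u_1 u_2 &= t_n \, u_0 u_4 u_1 = t_n \, u_6 u_0 u_1 = t_n \, u_6 u_3 u_0, \\
u_0 u_1 u_2 &= u_3 u_0 u_2 = u_3 u_4 u_0 = t_{n+1} \, u_6 u_3 u_0.
\end{align*}
Thus $t_n = t$ does not depend on $n$.

This proves \eqref{eq:normal}, apart from two cases not covered by \eqref{eq:right} and \eqref{eq:left}. These are $(g,q) = (1,0)$ in the second identity, and $(g,p) = (2n+1,2n)$ in the third. In each, the cap is at one end of the word. Follow both sides by a cup at that end, and move this cup so that it acts first, using cases already proved. Both sides acquire the same factor. The cap is now no longer at the end, so the two sides agree. As cups are injective, the original identity holds.
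\end{proof}

From now on the operators are normalised in this way.

\subsection{What a cap does}

Choose $v_{\lf} = c(\lf)$. For a word $D$, build $v_D \doteq c(D)$ from $v_{\lf}$ by creating the remaining chords with cups, in the order of their opening brackets. Each chord is created by a cup of its own parity.

Any other order of creation changes the result by a power of $t$, which can be read from \eqref{eq:normal}. The initial chord may take part in such a reordering: $u_0 v_{\lf}$ and $u_2 v_{\lf}$ are proportional and have the same image under $d_2$, so they are equal. In particular $u_p v_D$ is a power of $t$ times $v_{u_p D}$, with an exponent depending only on $p$ and $D$.

\begin{lem}
\label{lem:cap}
Let $r$ be the number of even chords of $D$ which open after point $g+1$. If the chords at points $g$ and $g+1$ are nested, let $m$ be the number of odd chords strictly inside the inner one. Then $d_g v_D = \lambda(D,g) \, v_{d_g D}$, where $\lambda(D,g)$ is given by the following table.
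\[
\begin{array}{c|cccc}
\text{brackets at } g, \, g+1 & \langle \; \rangle & \rangle \; \langle & \langle \; \langle & \rangle \; \rangle \\ \hline
g \text{ even} & 0 & 1 & 1 & t^m \\
g \text{ odd} & 0 & t^{-r} & t^{m-r} & t^{-r}
\end{array}
\]
\end{lem}

\begin{proof}
In the first column the cap closes a loop. Otherwise it joins two chords $A$ and $B$, where $A$ opens first. Move the cap back past all cups which act after the creation of $B$. The chords opening after $g+1$ lie to its right, and by \eqref{eq:normal} contribute $t^{-r}$ if $g$ is odd. The only other such chords are those inside $B$, in the last column. They lie to its left, and contribute $t^m$ if $g$ is even. The cap then cancels the cup creating $B$.

The remaining cups create $d_g D$ in the standard order, except in the third column. There the former contents of $B$ end up to the left of the merged chord, but are created after it. The merged chord has the parity of $g-1$. So restoring the standard order contributes $t^m$ if $g$ is odd, and $1$ if $g$ is even.
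\end{proof}

\section{Rainbows}
\label{sec:rainbows}

\subsection{Uncappable vectors}

Let $U_n$ be the vector space whose basis is the set of words of size $n$. Define formal caps $\partial_g D = \lambda(D,g) \, d_g D$. The surjection $\pi \colon U_n \To Z_n$ taking $D$ to $v_D$ satisfies $\pi \partial_g = d_g \pi$. We write $f[D]$ for the coefficient of $D$ in $f \in U_n$.

\begin{defn}
For $n \geq 2$, a vector $f \in U_n$ is \emph{uncappable} if $\partial_g f = 0$ for all $g$.
\end{defn}

Thus there is one equation
\begin{equation}
\label{eq:uncap}
\sum_{d_g D = E} \lambda(D,g) \, f[D] = 0
\end{equation}
for each $g$ and each word $E$ of size $n-1$. Its terms come from the chords bounding the region of $E$ at gap $g-1$: one such chord is pulled out to the gap and cut there.

Explicitly, suppose this region lies inside a chord. Write $E = X \ch{Y Y'} X'$, with the gap between the balanced words $Y$ and $Y'$. Write $Y = Y_s \cdots Y_1$, where $Y_j = \ch{W_j}$. Then the terms are:
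\begin{enumerate}
\item the word $X \ch{Y} \ch{Y'} X'$;
\item for each $j$, the word obtained from $E$ by replacing $Y$ with $Y_s \cdots Y_{j+1} \ch{W_j \ch{Y_{j-1} \cdots Y_1}}$;
\item the words obtained by the mirror image replacements in $Y'$.
\end{enumerate}
If the region is the outer one, then $E = YY'$ and the first term is absent.

\begin{lem}
\label{lem:top}
An uncappable vector $f \in U_n$ with $f[R_n] = 0$ is zero.
\end{lem}

\begin{proof}
A word other than $R_n$ contains $\rangle \, \langle$, so it is the first term of an equation \eqref{eq:uncap}. Every other term arises from the first by exchanging a closing bracket with a later opening bracket, so is higher. Now use downward induction.
\end{proof}

\subsection{Merging rainbows}

Write $B(i,j) = \binom{i+j}{i}_t$. These satisfy $B(i,0) = B(0,j) = 1$ and Pascal's rule
\begin{equation}
\label{eq:pascal}
B(i,j) = B(i,j-1) + t^j B(i-1,j).
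\end{equation}
For a parity $\e \in \{0,1\}$, put $\e' = 1 - \e$ and $\tau_\e = t^\e$. Thus $\tau_\e \tau_{\e'} = t$. Define
\begin{align*}
\beta_\e(2i,2j) &= B(i,j), & \beta_\e(2i,2j+1) &= (-1)^i B(i,j), \\
\beta_\e(2i+1,2j) &= (-\tau_\e)^j B(i,j), & \beta_\e(2i+1,2j+1) &= 0,
\end{align*}
for $i,j \geq 0$, and set $\beta_\e(-1,1) = \beta_\e(1,-1) = 0$. For $a,b \geq 1$ we have
\begin{equation}
\label{eq:beta}
\beta_\e(a,b) + \beta_\e(a-2,1) \, \beta_{\e'}(a,b-1) + \tau_\e \, \beta_\e(1,b-2) \, \beta_{\e'}(a-1,b) = 0.
\end{equation}
Indeed, if $a$ and $b$ are both even this is \eqref{eq:pascal}. If exactly one is even, one term vanishes and the other two cancel. If both are odd, every term vanishes.

\begin{lem}
\label{lem:merge}
Let $f$ be uncappable. Suppose the rainbows $R_a, R_b$ stand side by side in a word, with outermost chords of parity $\e$. Then
\begin{equation}
\label{eq:merge}
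f[X R_a R_b X'] = \beta_\e(a,b) \, f[X R_{a+b} X'].
\end{equation}
\end{lem}

\begin{proof}
We use induction on $a+b$. The cases $a = 0$ and $b = 0$ are trivial. Otherwise consider \eqref{eq:uncap} for $E = X \ch{R_{a-1} R_{b-1}} X'$, at the gap between the two rainbows. Here $g$ has parity $\e$. Omitting $X$ and $X'$, the terms are
\[
D_0 = R_a R_b, \qquad D_1 = \ch{ \ch{R_{a-2} \lf} \, R_{b-1} }, \qquad D_2 = \ch{ R_{a-1} \, \ch{ \lf R_{b-2} } },
\]
with $D_1$ absent if $a=1$, and $D_2$ absent if $b=1$.

In lemma \ref{lem:cap} we have $m=0$ for both $D_1$ and $D_2$. When $g$ is odd, $r$ takes the same value on $D_0$ and $D_1$, and is smaller by one on $D_2$. So the equation reads
\[
f[D_0] + f[D_1] + \tau_\e f[D_2] = 0.
\]
By induction we may merge twice in each of $D_1$ and $D_2$. This expresses $f[D_1]$ and $\tau_\e f[D_2]$ as the last two terms of \eqref{eq:beta}, multiplied by $f[X R_{a+b} X']$. The lemma follows.
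\end{proof}

So far we have not used the equations coming from the outer region. They supply the constraint.

\begin{prop}
\label{prop:necessary}
If $U_n$ contains a nonzero uncappable vector, then $n = 2\ell - 1$ with $(t,\ell)$ admissible. This vector is unique up to scale.
\end{prop}

\begin{proof}
Lemma \ref{lem:top} gives uniqueness, and shows that $f[R_n] \neq 0$. Let $a, b \geq 1$ with $a + b = n+1$. Consider \eqref{eq:uncap} for $E = R_{a-1} R_{b-1}$, at the gap between the rainbows. Now $g$ is odd, and the terms are the words $D_1, D_2$ of the last proof, without their enclosing chord. The same computation gives $\beta_1(a,b) \, f[R_n] = 0$.

Taking $(a,b) = (n,1)$ shows that $n$ is odd, say $n = 2\ell - 1$. Taking $(a,b) = (2i, 2\ell - 2i)$ gives $\binom{\ell}{i}_t = 0$ for $0 < i < \ell$.
\end{proof}

\subsection{The first relation determines the rest}

If $\pi$ is injective in every size, we say that the disc theory has \emph{level} $\infty$. Otherwise let $N$ be the smallest size in which $\pi$ has a kernel, so that $N \geq 2$. A vector $f$ in this kernel has $\pi \partial_g f = 0$, and so is uncappable. By proposition \ref{prop:necessary}, $N = 2\ell - 1$ with $(t,\ell)$ admissible. We call $\ell$ the \emph{level}.

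\begin{prop}
\label{prop:basis}
The vectors $v_D$, for $D$ of size $n$ and height at most $2\ell - 2$, form a basis of $Z_n$. At finite level, the kernel of $\pi$ is spanned by the relations obtained by applying cups to $f$. The disc theory is determined up to isomorphism by $(t,\ell)$.
\end{prop}

\begin{proof}
Suppose $\ell$ is finite. A cap never increases the height of a word. So if there is a relation among words of height less than $N$, then one of smallest size $n$ is uncappable. By lemma \ref{lem:top} it involves $R_n$, whose height is $n$. Thus $n < N$, contrary to the choice of $N$. This proves independence.

Now let $D$ have height at least $N$. Keep one chord of depth $N-1$, and the chords enclosing it. All other chords can be deleted one leaf at a time, so some sequence of cups takes $R_N$ to $D$. Apply the same cups to the relation $\pi f = 0$. Cups preserve the order on words, so the result expresses $v_D$ in terms of lower words. By induction these relations reduce every word to the claimed basis. They therefore span the kernel.

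The coefficients of $f$, and the action of cups and caps on the $v_D$, depend only on $t$ and $\ell$. So in two theories with the same $(t,\ell)$, finite or not, the assignment $v_D \mapsto v_D$ is an isomorphism.
\end{proof}

\section{Building disc theories}
\label{sec:building}

We now show that every admissible pair occurs. The results of section \ref{sec:three} do not depend on this.

\subsection{Theories without relations}

\begin{lem}
\label{lem:free}
For every $t \in k^\times$ there is a disc theory of anomaly $t$ and level $\infty$.
\end{lem}

\begin{proof}
Use the powers of $t$ found in section \ref{sec:anomaly} to define cups and caps on the spaces $U_n$. We must check the relations of definition \ref{def:disc}, in their normalised form. On a given word, each relation is trivial or is an equality of two powers of $t$, with integer exponents independent of $k$ and $t$. These equalities hold in any disc theory of anomaly $t$, since each $v_D$ is nonzero. So it suffices to exhibit one theory over $\C$ whose anomaly $t$ is a primitive $h$-th root of unity, for each $h \geq 2$.

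Let $G = (\Z/h)^2$, with basis $e_0, e_1$ and subscripts read modulo $2$. Let $\chi$ be the bicharacter of $G$ with $\chi(e_p,e_q) = a(p,q)$. Consider the vector spaces with bases $G^{2n}$, for $n \geq 0$. For $x \in G^{2n}$ write $\sigma_p = x_1 + \cdots + x_p$, and set
\begin{align*}
u_p x &= \chi(\sigma_p, e_p)^{-1} \sum_{y \in G} (x_1, \ldots, x_p, \; y, \; e_p - y, \; x_{p+1}, \ldots, x_{2n}), \\
d_g x &= \begin{cases} \chi(\sigma_g, e_g) \, (x_1, \ldots, x_{g-1}, x_{g+2}, \ldots, x_{2n}) & \text{if } x_g + x_{g+1} = e_g, \\ 0 & \text{otherwise.} \end{cases}
\end{align*}
Then $d_p u_p = 1$, and $d_{p+2} u_p = \chi(e_p,e_p) = 1$. Also $d_{p+1} u_p = 0$, since $e_0 \neq e_1$. An operation of subscript $p$ changes all later partial sums by $\pm e_p$. This gives \eqref{eq:normal}, and likewise $d_g d_{q+2} = a(g,q) \, d_q d_g$ for $g \leq q$. So the vectors obtained by applying cups to the empty tuple span a disc theory of anomaly $t$.
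\end{proof}

\subsection{Higher bypass relations}

Lemma \ref{lem:merge} tells us what the coefficients of an uncappable vector must be. From the formulas for $\beta$ we have
\[
\beta_\e(a,b) \, \beta_\e(a+b,c) = \beta_\e(b,c) \, \beta_\e(a,b+c).
\]
Both sides vanish if two of $a,b,c$ are odd. Otherwise both are the same unit times a Gaussian trinomial coefficient.

For each region of a word $D$, let $a_1, \ldots, a_s$ be the sizes of the blocks $\ch{W}$ immediately inside it, and let $\e$ be the parity of their outermost chords. Form the product
\[
\beta_\e(a_1,a_2) \, \beta_\e(a_1+a_2,a_3) \cdots \beta_\e(a_1 + \cdots + a_{s-1}, a_s),
\]
and let $f[D]$ be the product of these over all regions. Then $f[R_n] = 1$, and by the identity above $f$ satisfies \eqref{eq:merge}.

\begin{prop}
\label{prop:exists}
If $(t,\ell)$ is admissible and $n = 2\ell - 1$, then this vector $f \in U_n$ is uncappable.
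\end{prop}

\begin{proof}
Let $S(E)$ be the left side of \eqref{eq:uncap}, with $Y = Y_s \cdots Y_1$ and $Y'$ as there. Suppose two adjacent rainbows $R_a R_b$ of $E$, with $a, b \geq 1$, are merged to give $\tilde{E}$. Let $\beta$ be the corresponding coefficient in \eqref{eq:merge}. We claim that $S(E) = \beta \, S(\tilde{E})$ in three situations: the rainbows lie inside one block of $Y$ or $Y'$; they are the blocks $Y_2 Y_1$; or they are the first two blocks of $Y'$.

Consider a term in which neither rainbow supplies the chord which is cut. There the rainbows remain adjacent, with the same parity, so \eqref{eq:merge} applies. If $\beta \neq 0$, then $a$ or $b$ is even. Merging then preserves the numbers of even and odd chords, and so preserves $\lambda$. Such terms therefore behave as claimed, and this settles the first situation.

In each of the other two situations, two further terms of $S(E)$ correspond to one term of $S(\tilde{E})$. Let $\e$ be the parity of $g$, so that $\beta = \beta_{\e'}(a,b)$.

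On the left of the gap, the two terms contain $\ch{R_{a-1} R_{b+1}}$ and $R_a \ch{R_{b-1} \lf}$, and the single term contains $\ch{R_{a+b-1} \lf}$. Merging each into $R_{a+b+1}$ and using lemma \ref{lem:cap}, we need
\[
\tau_{\e'}^{\lceil b/2 \rceil} \beta_\e(a-1,b+1) + \beta_\e(b-1,1) \, \beta_{\e'}(a,b+1) = \beta_{\e'}(a,b) \, \beta_\e(a+b-1,1).
\]
Put $i = \lfloor a/2 \rfloor$ and $j = \lfloor b/2 \rfloor$. If $a$ and $b$ are even, all terms vanish. If both are odd, the two on the left cancel. If only $a$ is odd, both sides are $(-1)^i \tau_{\e'}^j B(i,j)$. If only $b$ is odd, the identity is $(-1)^j$ times Pascal's rule $B(i,j+1) - t^{j+1} B(i-1,j+1) = B(i,j)$.

On the right of the gap, the two terms contain $\ch{\lf R_{a-1}} R_b$ and $\ch{R_{a+1} R_{b-1}}$, and the single term contains $\ch{\lf R_{a+b-1}}$. We need
\[
\beta_\e(1,a-1) \, \beta_{\e'}(a+1,b) + \tau_\e^{\lfloor a/2 \rfloor} \beta_\e(a+1,b-1) = \beta_{\e'}(a,b) \, \beta_\e(1,a+b-1).
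\]
Again all terms vanish if $a$ and $b$ are even, and the two on the left cancel if both are odd. If only $b$ is odd, both sides are $\tau_\e^i (-\tau_\e)^j B(i,j)$. If only $a$ is odd, the identity is $(-\tau_\e)^i$ times Pascal's rule $B(i+1,j) - B(i+1,j-1) = t^j B(i,j)$. This proves the claim.

By repeated merging we may now assume that $Y = R_{a-1}$ and $Y' = R_{b-1}$, for some $a, b \geq 1$. For a region inside a chord, $S(E) = 0$ by \eqref{eq:beta}. For the outer region, $S(E)$ is a multiple of $\beta_1(a,b)$, where $a + b = 2\ell$. This vanishes by definition if $a$ and $b$ are odd, and by admissibility if they are even.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:disc}]
By proposition \ref{prop:basis} and lemma \ref{lem:free}, it remains to realise admissible pairs of finite level. In the theory of lemma \ref{lem:free}, let $J_n \subset U_n$ be spanned by the vectors obtained by applying cups to $f$. When a cap meets a cup, it either gives zero, cancels the cup, or passes it. If it passes them all, it kills $f$. So the subspaces $J_n$ are preserved by cups and caps. They first become nonzero in size $2\ell - 1$, and the quotients $U_n / J_n$ form the required theory.
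\end{proof}

\subsection{Spin networks}
\label{sec:spin}

When $t=1$, our caps are those of the Temperley--Lieb category with loop value $0$. Regard a word of size $n$ as a diagram from $n$ points to $n$ points. Then $R_n$ is the identity, and $f$ is the Jones--Wenzl projector on $2\ell - 1$ strands.

Over $\Z_2$, where \cite{Itsy} works, the anomaly is necessarily $1$ and the finite levels are $2, 4, 8, \ldots$. The bypass relation is precisely the vanishing of the projector $1 + e_1 e_2 + e_2 e_1$ on three strands, where $e_1, e_2$ are the usual Temperley--Lieb generators. The higher levels kill the projectors on $7, 15, \ldots$ strands. These are the quotients underlying the higher Verlinde categories $\mathrm{Ver}_4, \mathrm{Ver}_8, \ldots$ of \cite{BEO}. So on discs, the itsy bitsy theory is the first member of that sequence.

\section{Back to three dimensions}
\label{sec:three}

\subsection{Turning the solid torus over}

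\begin{prop}
\label{prop:flip}
The disc theory of a linear contact invariant has $t^2 = 1$.
\end{prop}

\begin{proof}
Let $\rho$ act on $D^2 \times S^1$ by reflecting both factors, where the reflection of the disc fixes the points $n$ and $2n$. Then $\rho$ preserves orientation. An invariant contact form can be written $\alpha + h \, d\theta$, with positive region $\{h > 0\}$. So $\rho$ reflects the dividing set and exchanges the signs of its regions. As the reflection also exchanges even and odd gaps, $\rho$ is an automorphism of the sutured manifold $T_n$. It induces an automorphism $\rho_n$ of $Z_n$.

Reflecting annuli in the same way shows that, between $Z_n$ and $Z_{n+1}$, the operators
\[
u'_p = \rho_{n+1}^{-1} \, u_{2n-1-p} \, \rho_n \quad (0 \leq p \leq 2n-1), \qquad
d'_g = \rho_n^{-1} \, d_{2n+1-g} \, \rho_{n+1} \quad (1 \leq g \leq 2n)
\]
are nonzero multiples of $u_p$ and $d_g$. They satisfy the zigzag equalities, so they may be used to compute $t$ by \eqref{eq:t}. Reflection exchanges left and right, so their commutation factors are
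\[
a'_n(p,q) = a(2n-1-q, \; 2n-1-p)^{-1}.
\]
Taking $n=2$ gives $t = a'_2(0,1) \, a'_2(1,2) = a(2,3)^{-1} a(1,2)^{-1} = t^{-1}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:any}]
Propositions \ref{prop:basis} and \ref{prop:flip} give the first assertion and the dimension. Dyck paths of height at most $2\ell-2$ are closed walks on a path graph with $2\ell-1$ vertices, whose largest eigenvalue is $2\cos(\pi/2\ell)$. This gives the growth rate; for $\ell = \infty$ it is that of the Catalan numbers.

For $t=1$, the coefficients $\binom{\ell}{i}$ with $0<i<\ell$ all vanish exactly when $\ell$ is a power of the characteristic. For $t=-1$, the coefficient $\binom{\ell}{i}_{-1}$ is zero if $\ell$ is even and $i$ is odd, and is $\binom{\lfloor \ell/2 \rfloor}{\lfloor i/2 \rfloor}$ otherwise. So $\ell$ must be even, and $\ell/2$ must be $1$ or a power of the characteristic.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:zero}]
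In characteristic zero, $(t,\ell)$ is one of $(-1,2)$, $(1,\infty)$ and $(-1,\infty)$. For $\ell = 2$, lemma \ref{lem:merge} shows that $f$ is the bypass relation displayed in the introduction. There are $2^{n-1}$ words of height at most $2$, so proposition \ref{prop:basis} gives the dichotomy.

The sutured instanton homology of $T_3$ has dimension $4 < C_3$ \cite{LiKnot}. So its disc theory is $(-1,2)$. The anomaly is multiplicative under tensor products, by \eqref{eq:t}. Hence the tensor square has $t = 1$, and must be $(1,\infty)$. The vectors $c(D)^{\otimes 2}$ are thus independent, and then so are the vectors $c(D)^{\otimes 3}$. The tensor cube is therefore $(-1,\infty)$.
\end{proof}

\subsection{A trap for bypasses}

The first relation involves the rainbow. To prove theorem \ref{thm:tight}, we build a contact inclusion in which the rainbow is the only word to survive.

We use the following case of Honda's gluing theorem for handlebodies \cite{HonGluing}. Suppose a contact handlebody is cut into a tight ball by convex discs with Legendrian boundary. Suppose that none of these discs has a nontrivial bypass, on either side, within that ball. Then the handlebody is tight. Here a bypass is nontrivial if its attaching arc meets three distinct chords of the disc.

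For $n \geq 2$ and $1 \leq j \leq 2n-1$, let $\alpha_j$ be a meridional arc on $\partial T_n$ meeting three consecutive sutures, the middle one being the suture over gap $j$.

\begin{lem}
\label{lem:leaf}
There is a bypass inside $(T_n, \xi_D)$ along $\alpha_j$ if and only if $D$ has a leaf joining points $j$ and $j+1$.
\end{lem}

\begin{proof}
Such a leaf is a boundary-parallel dividing arc on a meridian disc, so it gives a bypass \cite{HonI}. Conversely, the layer determined by a bypass along $\alpha_j$ is the product of a cup with $S^1$. Removing it leaves a tight structure $\xi_E$ on $T_{n-1}$. So $\xi_D$ is isotopic to $\xi_{u_{j-1} E}$, and by the classification $D = u_{j-1} E$.
\end{proof}

\begin{prop}
\label{prop:trap}
For $n \geq 2$ there is a contact inclusion $\zeta$ of $T_n$ in a handlebody of genus $2n-1$, such that $\xi_D \cup \zeta$ is tight if and only if $D = R_n$.
\end{prop}

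\begin{proof}
For each $j \neq n$ with $1 \leq j \leq 2n-1$, take two parallel copies of $\alpha_j$. Place all these arcs at different values of the $S^1$ coordinate. Thicken them to disjoint convex discs in $\partial T_n$, with Legendrian boundary, each carrying three parallel dividing arcs.

Join the two discs belonging to $j$ by a $1$-handle $H_j \times [0,1]$, where $H_j$ is a disc with three parallel dividing arcs and the contact structure is invariant along $[0,1]$. We attach it so that the two discs are identified by reflection in the middle dividing arc. This reflection reverses orientation and exchanges positive and negative regions, as a gluing of convex surfaces must. It also matches the two copies of $\alpha_j$. After rounding corners, a collar of $\partial T_n$ together with these $2n-2$ handles defines $\zeta$.

Suppose $D \neq R_n$. Then $D$ has at least two leaves, so it has one at some $j \neq n$. The meridian discs through the two copies of $\alpha_j$ contain disjoint bypasses. Extended along the handle, these lie on opposite sides of one attaching arc in $H_j$. Their union is an overtwisted disc.

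Now let $D = R_n$. Cut along the discs $H_j \times \{\frac12\}$, and along a meridian disc of $T_n$ which misses the handles. The result is a ball inside $(T_n, \xi_{R_n})$, so it is tight. Up to isotopy, $\alpha_j$ is the only attaching arc meeting all three chords of $H_j$. The only leaf of $R_n$ is at $j = n$, so by lemma \ref{lem:leaf} there is no nontrivial bypass on either side of any $H_j$. A nontrivial bypass on the meridian disc would give a second meridian disc in $(T_n, \xi_{R_n})$ with a different chord diagram, contrary to the classification. By Honda's theorem, $\xi_{R_n} \cup \zeta$ is tight.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:tight}]
Take the first relation $\sum_D f[D] \, v_D = 0$, of size $N$, and apply $\Phi_\zeta$. Every term other than $R_N$ becomes overtwisted. By lemma \ref{lem:top} we have $f[R_N] \neq 0$. So $c(\xi_{R_N} \cup \zeta) = 0$, although this contact structure is tight.
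\end{proof}

\subsection{Giroux torsion}

\begin{prop}
\label{prop:torsion}
A linear contact invariant of level $2$, over any field, vanishes on every contact structure with positive Giroux torsion.
\end{prop}

\begin{proof}
A torsion layer $T^2 \times [0,2\pi]$ extends to a slightly longer one. After perturbing three tori of rational slope to be convex, we find in it a layer $K$ of twisting exactly $2\pi$, followed by a basic slice $P$. It suffices to show that $c(K \cup P) = 0$.

The layer $K$ is $S^1$-invariant over an annulus. Its dividing set consists of the core circle and one boundary-parallel arc at each end \cite{HKM02}. Consider an attaching arc running from one of these arcs, across the circle, to the other. The other two members of its bypass triple each consist of two arcs crossing the annulus, so they give non-rotative layers $L_0$ and $L_1$. By the classification of basic slices \cite{HonI}, each $L_i \cup P$ is isotopic to $P$ relative to the boundary. The bypass relation therefore gives
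\[
c(K \cup P) = \nu \, c(P)
\]
for some $\nu \in k$.

Any basic slice is the region between standard neighbourhoods of a Legendrian knot and of one of its stabilisations. Glue in the smaller neighbourhood. Then $P$ becomes a standard neighbourhood, with nonzero contact element. But $K \cup P$ becomes overtwisted, since $K$ contains a torus whose characteristic foliation is meridional. Hence $\nu = 0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:small}]
The hypothesis makes the level finite, so $(t,\ell) = (-1,2)$ and the bypass relation holds. The vanishing statements are proposition \ref{prop:torsion} and theorem \ref{thm:tight}. If the gluing maps were strictly functorial, every relation in definition \ref{def:disc} would be an equality, and \eqref{eq:t} would give $t = 1$.
\end{proof}

\end{document}
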